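\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\reals}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\law}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Sharp rates in the averaging principle for fully coupled stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slow-fast stochastic reaction-diffusion systems, in any space dimension, in which the noise coefficient of the slow equation depends on the fast motion. For Lipschitz coefficients, possibly degenerate and unbounded, and a contracting fast motion, we identify the averaged equation and prove an explicit rate of convergence in Wasserstein distance on path space. The exponent is $1/4$ for space-time white noise. It is optimal in that case, and for all sufficiently rough noises in every dimension.
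\end{abstract}

\section{Introduction}

Consider the finite dimensional system
\[
dX_\e=b(X_\e,Y_\e)\,dt+\sigma(X_\e,Y_\e)\,dw,\qquad
dY_\e=\frac1\e\, f(X_\e,Y_\e)\,dt+\frac1{\sqrt\e}\,\varphi(X_\e,Y_\e)\,dw,
\]
and suppose that the second equation, with $X_\e$ frozen at $x$, has a mixing invariant measure $\mu^x$. By Khasminskii's theorem \cite{khas}, $X_\e$ converges in law to the diffusion whose drift and covariance are the $\mu^x$-averages of $b$ and $\sigma\sigma^\star$. When $\sigma$ depends on the fast variable, convergence in probability generally fails. To measure how well the trajectories are approximated, one then has to construct the two processes on a common space, that is, to estimate a Wasserstein distance. Rates for smooth observables at a fixed time can be found in \cite{rsx}.

\medskip

Here we deal with this question for the system
\begin{equation}\label{eq0}
\left\{\begin{array}{l}
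\displaystyle \frac{\partial u_\e}{\partial t}=A_1u_\e+b_1(\xi,u_\e,v_\e)+g_1(\xi,u_\e,v_\e)\,\frac{\partial w^{Q_1}}{\partial t},\\[3mm]
\displaystyle \frac{\partial v_\e}{\partial t}=\frac1\e\,[A_2v_\e+b_2(\xi,u_\e,v_\e)]+\frac1{\sqrt\e}\,g_2(\xi,u_\e,v_\e)\,\frac{\partial w^{Q_2}}{\partial t},\\[3mm]
u_\e(0)=x,\qquad v_\e(0)=y,
\end{array}\right.
\end{equation}
on a bounded domain $D\subset\reals^d$. The operators $A_i$ are elliptic and include the boundary conditions, and the noises have spatial covariances $Q_i^2$.

After the work of Cerrai and Freidlin \cite{cf} on the case $g_1=0$, system \eqref{eq0} was studied by Cerrai in \cite{cerrai}. The main theorem of that paper states the weak convergence of $\law(u_\e)$ in $C([0,T];H)$, $H=L^2(D)$, without a rate. Its ergodic hypotheses are verified there when the fast motion is contracting and $g_1$ is bounded and bounded away from zero. Most later work concerns slow noises that do not depend on $v_\e$. In that case, polynomial and rough reaction terms are treated in \cite{cerrai11,cz}, and optimal strong and weak orders are obtained in \cite{b12,b20,defeo,gsx}.

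When $g_1$ depends on $v_\e$, the closest quantitative result we know is due to Xie and Yang \cite{xy}. They take $d=1$, independent trace-class noises, additive noise in the fast equation, and bounded coefficients with four bounded derivatives in the slow variable. They estimate $\E\varphi(u_\e(t))-\E\varphi(\bar u(t))$ at a fixed time, for $\varphi\in C^4_b(H)$. The order is $1/2$ for a more singular system, and they remark that their argument gives order $1$ for \eqref{eq0}. We know of no rate on path space, and of no rate of any kind for space-time white noise or for Lipschitz coefficients, in this fully coupled setting.

\medskip

Our purpose is to obtain such a rate and to test its optimality. The roughness of the slow noise is described by a number $\theta_1\in[0,1)$ for which $\|e^{tA_1}Q_1\|^2_{\HS}\leq c\,t^{-\theta_1}$ (see Hypothesis \ref{H1}). Space-time white noise corresponds to $d=1$ and $\theta_1=1/2$. We set
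\begin{equation}\label{gamma}
\gamma:=\min\Big\{\frac{1-\theta_1}2,\ \frac14,\ \frac1{d+2}\Big\}.
\end{equation}
For Lipschitz coefficients, a contracting fast motion and $x,y\in L^4(D)$, we prove that for all $p\geq1$ and $\kappa>0$
\begin{equation}\label{rate}
\W_p\big(\law(u_\e),\law(\bar u)\big)\leq c\,\e^{\gamma-\kappa},
\end{equation}
where $\W_p$ is the Wasserstein distance on $C([0,T];H)$ (see Theorem \ref{main}). At a fixed time the loss $\e^{-\kappa}$ is replaced by a power of $|\log\e|$. Convergence in $\W_p$ holds for all $x,y\in H$. The coefficient $g_1$ may vanish and be unbounded, and the two noises may be correlated.

The noise in the equation for $\bar u$ has covariance
\begin{equation}\label{cov}
(\phi,\psi)\longmapsto\int_H\big\langle Q_1[g_1(\cdot,x,z)\phi],\,Q_1[g_1(\cdot,x,z)\psi]\big\rangle_H\,\mu^x(dz)
\end{equation}
when the solution is at $x$. This gives the limit stated in \cite{cerrai} if $Q_1=I$ or if $g_1$ does not depend on the fast variable. For coloured noise the two differ in general, and the statement in \cite{cerrai} needs this correction (see Remark \ref{counter}).

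The exponent $\gamma$ is optimal for space-time white noise, where it equals $1/4$. It is also optimal for $d\geq2$ whenever $\theta_1\geq d/(d+2)$ (see Proposition \ref{lower1}). In these cases $\gamma=(1-\theta_1)/2$, and one might expect that value for every noise. This is false. For a noise of rank one in dimension $d\geq7$ the exponent can be as small as $5/(2d-12)$, so a term of order $1/d$ must appear in \eqref{gamma} (see Proposition \ref{lower2}). We do not determine the best exponent when $\theta_1<\max\{1/2,d/(d+2)\}$.

\medskip

The proof uses neither tightness nor Kolmogorov equations. We couple the two noises through a finite dimensional Gaussian vector that acts as a reservoir. At each time step the averaged equation adds its noise to the reservoir, and the original system takes its own noise out of it. Given the past of the original system, the content stays Gaussian. Its covariance is the accumulated difference of the two quadratic variations, damped by the heat semigroup, plus a deposit that keeps it nonnegative. The squared error is bounded by the trace of this deposit. The noise of the averaged equation is a Wiener process for a filtration that contains the past of $u_\e$, so that Gronwall's lemma applies.

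Several ingredients are classical. We freeze the slow variable as in \cite{khas,cerrai}. Completing a martingale by a Gaussian variable, so as to make its total variance deterministic, is a standard device for martingale central limit theorems (see \cite{bolt} and, for Wasserstein bounds, \cite{fks}). Gluing conditional laws step by step goes back to Berkes and Philipp \cite{bp}. Writing a diffusion coefficient on an auxiliary probability space is an idea of Tanaka \cite{tanaka}. The dyadic decomposition in Lemma \ref{key} is that of the Rademacher--Menshov inequality.

\section{Assumptions and preliminaries}

We write $|\cdot|_H$ and $|\cdot|_q$ for the norms of $H$ and $L^q(D)$, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. For a random variable $Z$ with values in a normed space, $\|Z\|_p=(\E|Z|^p)^{1/p}$, and $\|Z\|_{p,q}$ is the norm in $L^p(\Omega;L^q(D))$. The distance $\W_p$ between two laws is the infimum of $\|Z-Z'\|_p$ over their couplings. A function on $D$ is identified with the operator of multiplication by it. Constants $c$ never depend on $\e$.

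Let $\beta=\{\beta_k\}$ be a sequence of independent Brownian motions, with natural filtration $\F_t$. We take $w^{Q_i}=Q_iw_i$ and $w_i=O_i\beta$, where $O_i:\ell^2\to H$ satisfies $O_iO_i^\star=I$. Thus $w_1,w_2$ are cylindrical Wiener processes, which may be independent, equal or partially correlated.

\begin{Hypothesis}\label{H1}
For $i=1,2$ the following conditions hold.
\begin{enumerate}
\item $A_i$ is self-adjoint and nonpositive on $H$, and $A_2\leq-\lambda<0$. The semigroup $e^{tA_i}$ has a kernel $p_i$ with
\[
|p_i(t,\xi,\xi')|\leq c\,t^{-d/2},\qquad \int_D|p_i(t,\xi,\xi')|\,d\xi'\leq c,\qquad t\in(0,1].
\]
\item $Q_i$ is bounded, self-adjoint and nonnegative. There is $\rho_i\in[2,\infty]$ such that
\[
\theta_i:=\frac d2\Big(1-\frac2{\rho_i}\Big)<1
\]
and, if $\rho_i<\infty$, $|Q_i^{\rho_i/2}f|_H\leq c\,|f|_1$ for all $f\in H$.
\end{enumerate}
\end{Hypothesis}

\begin{Remark}{\em
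The kernel bounds hold for the Laplacian with Dirichlet, Neumann or periodic conditions, and for symmetric uniformly elliptic operators in divergence form on smooth domains (see \cite[Chapter 3]{davies}). For such operators, part 2 follows from Hypothesis 1 of \cite{cerrai}. Indeed, if $Q_i$ has eigenpairs $(\lambda_k,f_k)$, then $|Q_i^{\rho_i/2}f|_H^2\leq|f|_1^2\sum_k\lambda_k^{\rho_i}|f_k|^2_\infty$, and the exponent $\beta_i$ of that paper exceeds $d/2$. We do not need $A_i$ and $Q_i$ to commute.}
\end{Remark}

Part 2 remains true when $\rho_1$ is increased. We therefore work with
\begin{equation}\label{theta}
\theta:=\max\Big\{\theta_1,\frac12,\frac d{d+2}\Big\}=1-2\gamma
\end{equation}
and with the number $\rho\geq\rho_1$ defined by $\theta=\frac d2(1-\frac2\rho)$. Note that $\rho=\infty$ if and only if $d=1$.

Moving a linear term into $b_1$, we may assume $A_1\leq-1$. Let $1\leq\alpha_1\leq\alpha_2\leq\cdots$ be the eigenvalues of $-A_1$, with eigenfunctions $e_k$. Let $P_\Lambda$ be the projection onto the modes with $\alpha_k\leq\Lambda$. For $\Lambda\geq1$,
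\begin{equation}\label{weyl}
\sum_{\alpha_k\leq\Lambda}e_k(\xi)^2\leq c\int_Dp_1(1/\Lambda,\xi,\xi')^2\,d\xi'\leq c\,\Lambda^{d/2}.
\end{equation}

\begin{Hypothesis}\label{H2}
The functions $b_i,g_i:D\times\reals^2\to\reals$ are measurable, Lipschitz in $\sigma\in\reals^2$ uniformly in $\xi$, and bounded at $\sigma=0$. For some $\nu\in(0,1)$ we have $|g_2(\xi,\sigma)|\leq c\,(1+|\sigma_1|+|\sigma_2|^\nu)$.
\end{Hypothesis}

We set $B_i(x,y)=b_i(\cdot,x,y)$ and $G_i(x,y)=g_i(\cdot,x,y)$. The Lipschitz constants of $b_2$ and $g_2$ in $\sigma_2$ are denoted by $L_{b_2}$ and $L_{g_2}$.

\begin{Lemma}\label{conv}
Let $q\in\{2,4\}$, $p\geq2$ and $0\leq s<t\leq T$. For $g\in H$, and for predictable processes $g(r)$,
\begin{gather}
\|e^{tA_i}gQ_i\|_{\HS}^2\leq c\,t^{-\theta_i}|g|_H^2,\label{hs}\\
\Big\|\int_s^te^{(t-r)A_i}g(r)\,dw^{Q_i}(r)\Big\|_{p,q}^2\leq c\int_s^t(t-r)^{-\theta_i}\|g(r)\|_{p,q}^2\,dr.\label{bdg}
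\end{gather}
\end{Lemma}

\begin{proof}
Put $f=p_i(t,\xi,\cdot)g$ and $m(\xi)=\int_D|p_i(t,\xi,\xi')|g(\xi')^2d\xi'$. Then $|f|_1^2\leq c\,m(\xi)$ and $|f|_H^2\leq c\,t^{-d/2}m(\xi)$. For an orthonormal basis $\{f_l\}$, H\"older's inequality in the spectral measure of $Q_i$ gives
\[
\sum_l|e^{tA_i}(gQ_if_l)(\xi)|^2=|Q_if|_H^2\leq c\,|f|_1^{4/\rho_i}|f|_H^{2-4/\rho_i}\leq c\,t^{-\theta_i}m(\xi).
\]
By Schur's test $|m|_{q/2}\leq c\,|g|_q^2$, and \eqref{hs} follows. So does \eqref{bdg}, by Minkowski's inequality and the Burkholder--Davis--Gundy inequality in $L^q(D)$, which reads (see \cite{nvw})
\[
\Big\|\int\Phi\,dw_i\Big\|_{p,q}\leq c\,\Big\|\Big(\int\sum_l|\Phi f_l|^2\,dr\Big)^{1/2}\Big\|_{p,q}.\qedhere
\]
\end{proof}

The usual fixed point argument \cite[Chapter 7]{dpz} now gives a unique mild solution of \eqref{eq0} with continuous paths in $H$. The same argument can be run in the norms $\sup_{t\leq T}\|\cdot\|_{p,4}$, which are therefore finite when $x,y\in L^4(D)$.

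\subsection{The fast motion equation}

Let $\chi(t):=\sup_{|g|_H\leq1}\|e^{tA_2}gQ_2\|^2_{\HS}$. By \eqref{hs}, $\chi(t)\leq c\,(t\wedge1)^{-\theta_2}e^{-2\lambda t}$.

\begin{Hypothesis}\label{H3}
$\displaystyle \frac{L_{b_2}}\lambda+L_{g_2}\Big(\int_0^\infty\chi(t)\,dt\Big)^{1/2}<1$.
\end{Hypothesis}

This replaces the abstract ergodic hypotheses of \cite{cerrai}. It is a smallness condition of the kind used to verify them in \cite[Lemma 3.1]{cerrai}. From now on Hypotheses \ref{H1}--\ref{H3} are in force.

For an adapted input $x(t)$ and an $\F_0$-measurable $y$, on any stochastic basis, consider
\begin{equation}\label{fast}
dv=[A_2v+B_2(x(t),v)]\,dt+G_2(x(t),v)\,dw^{Q_2},\qquad v(0)=y.
\end{equation}

\begin{Lemma}\label{lemfast}
For $q\in\{2,4\}$ and $p\geq2$, with $c$ independent of $t$,
\begin{equation}\label{fast1}
\|v(t)\|_{p,q}\leq c\,\big(1+\|y\|_{p,q}+\sup_{s\leq t}\|x(s)\|_{p,q}\big).
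\end{equation}
Moreover, there are $\omega>0$ and $0\leq\pi_*\in L^1(0,\infty)$ such that, if $v'$ has input $x'$ and initial value $y'$,
\begin{equation}\label{fast2}
\E\big(|v(t)-v'(t)|_H^2\,\big|\,\F_0\big)\leq c\,e^{-\omega t}|y-y'|_H^2+\int_0^t\pi_*(t-s)\,\E\big(|x(s)-x'(s)|_H^2\,\big|\,\F_0\big)\,ds.
\end{equation}
\end{Lemma}

\begin{proof}
Let $a=L_{b_2}/\lambda$ and $m=\sup_{s\leq t}\|v(s)\|_p$. The mild formulation gives
\[
m\leq\|y\|_p+a\,m+c\,\big(1+\sup_{s\leq t}\|x(s)\|_p+m^\nu\big).
\]
Since $a<1$ and $\nu<1$, this proves \eqref{fast1} for $q=2$. For $q=4$ we restart the equation at $(t-\tau)^+$, with $\tau\leq1$. As $e^{\tau A_2}$ maps $H$ into $L^4(D)$, \eqref{bdg} gives
\[
\|v(t)\|_{p,4}\leq c\,\|y\|_{p,4}+c_\tau m+c\,\tau^{\frac{1-\theta_2}2}\Big(1+\sup_{s\leq t}\|x(s)\|_{p,4}+\sup_{s\leq t}\|v(s)\|_{p,4}\Big).
\]
For small $\tau$ the last supremum can be absorbed.

Next, let $\phi=\E|v-v'|_H^2$, $\psi=\E|x-x'|_H^2$ and $b=L_{g_2}(\int\chi)^{1/2}$. Let $\pi_1(t)=\lambda e^{-\lambda t}$ and $\pi_2=\chi/\int\chi$ (with $\pi_2=0$ if $\chi=0$). By the inequalities of Minkowski and Jensen,
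\[
\phi^{1/2}\leq a\,(\pi_1*\phi)^{1/2}+b\,(\pi_2*\phi)^{1/2}+R,\qquad R^2=c\,e^{-2\lambda t}\phi(0)+c\,(\pi_1+\pi_2)*\psi.
\]
Since $a+b<1$, convexity gives $\phi\leq\pi*\phi+R^2/(1-a-b)$, where $\pi=a\pi_1+b\pi_2$. Choose $\omega\in(0,\lambda)$ with $\int e^{\omega t}\pi(t)\,dt<1$. Iteration yields $\phi\leq c\,e^{-\omega t}\phi(0)+\pi_**\psi$, with $\pi_*=c\sum_{j\geq0}\pi^{*j}*(\pi_1+\pi_2)$. The same argument applies when all expectations are restricted to an event of $\F_0$, and this gives \eqref{fast2}.
\end{proof}

Let $(\Omega',\Pro')$ be the canonical space of a two-sided cylindrical Wiener process, and let $U:=L^2(\Omega';H)$. For $x\in H$ and $r\geq0$, let $\eta^x_r\in U$ be the value at time $0$ of the solution of \eqref{fast} on $\Omega'$, with constant input $x$, started from $0$ at time $-r$. By Lemma \ref{lemfast}, $\eta_r^x$ is continuous in $(r,x)$ and converges in $U$, as $r\to\infty$, to some $\eta^x$. Moreover,
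\begin{equation}\label{eta}
|\eta^x-\eta^{x'}|_U\leq c\,|x-x'|_H,\qquad |\eta^x_r-\eta^x|_U^2\leq c\,e^{-\omega r}(1+|x|_H^2).
\end{equation}
The law $\mu^x$ of $\eta^x$ is the unique invariant measure of the fast motion with frozen input $x$.

\section{The averaged equation}

For a random operator $\Phi$ on $\Omega'$, acting on $H$, define $\Phi^\sharp f:=\E'[\Phi f]$, $f\in U$. If $\E'\|\Phi\|_{\HS}^2<\infty$, the adjoint of $\Phi^\sharp$ is $\phi\mapsto\Phi^\star\phi$. Hence
\begin{equation}\label{sharp}
\Phi^\sharp(\Phi^\sharp)^\star=\E'[\Phi\Phi^\star],\qquad\|\Phi^\sharp\|_{\HS}^2=\E'\|\Phi\|_{\HS}^2.
\end{equation}
We define
\[
\bar B(x):=\E'B_1(x,\eta^x),\qquad\bar G(x):=\big(G_1(x,\eta^x)Q_1\big)^\sharp:U\to L^1(D).
\]
For bounded $\phi,\psi$, the covariance $\langle\bar G(x)^\star\phi,\bar G(x)^\star\psi\rangle_U$ is exactly \eqref{cov}. By \eqref{hs}, \eqref{eta} and \eqref{sharp}, $\bar B$ is Lipschitz and
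\[
\|e^{tA_1}[\bar G(x)-\bar G(x')]\|_{\HS}^2\leq c\,t^{-\theta}|x-x'|_H^2,\qquad\|e^{tA_1}\bar G(0)\|^2_{\HS}\leq c\,t^{-\theta}.
\]
No lower bound on $g_1$ is needed, because no operator square root is taken. Thus, if $\bar w$ is a cylindrical Wiener process on $U$, the {\em averaged equation}
\begin{equation}\label{averaged}
d\bar u=[A_1\bar u+\bar B(\bar u)]\,dt+\bar G(\bar u)\,d\bar w,\qquad\bar u(0)=x,
\end{equation}
has a unique mild solution. Its law on $C([0,T];H)$ does not depend on the stochastic basis.

\begin{Remark}\label{counter}{\em
In the arXiv version of \cite{cerrai}, the limiting noise is $\bar g(\bar u)\,dw^{Q_1}$, where $\bar g(x)^2=\int G_1(x,z)^2\mu^x(dz)$. The same formula is used in \cite{xy}. In \cite{cerrai} it arises from writing the second order term of the generator with $G_1Q_1\phi$ in place of $Q_1G_1\phi$.

The following example shows that the difference matters. Take $D=(0,\pi)$ and $A_1=A_2=\partial_\xi^2-1$ with Neumann conditions. Let $Q_1$ and $Q_2$ be the projections onto the constants and onto $\cos\xi$. Take $b_1=b_2=0$, $g_2=1$, $g_1=2+\sin\sigma_2$ and $x=y=0$. Then $\mu^x$ is the law of $Z\cos\xi$, with $Z$ a nondegenerate centred Gaussian variable. The hypotheses of \cite[Theorem 6.2]{cerrai} hold with
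\[
\bar g(\xi)=\big(4+\E\sin^2(Z\cos\xi)\big)^{1/2}.
\]
This function is symmetric about $\pi/2$, so the limit proposed there is orthogonal to $\cos\xi$ at all times. However, for $t>0$, the It\^o isometry shows that the variance of $\langle u_\e(t),\cos\rangle_H$ tends to a positive multiple of
\[
\E\Big(\int_0^\pi\sin(Z\cos\xi)\cos\xi\,d\xi\Big)^2>0.
\]
Its fourth moment is bounded, so it does not converge in law to $0$. The result of \cite{cerrai} on convergence in probability, where $g_1$ does not depend on $v_\e$, is not affected.}
\end{Remark}

\section{A priori bounds for the solution of system \eqref{eq0}}

From now on $T$ is fixed, and constants may depend on $T$, $p$ and the norms of the initial data. We often use the singular Gronwall lemma \cite[Lemma 7.1.1]{henry}: a bounded $\phi\geq0$ with $\phi(t)\leq a+c\int_0^t(t-s)^{-\theta}\phi(s)\,ds$ satisfies $\phi\leq c_T\,a$ on $[0,T]$.

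\begin{Proposition}\label{apriori}
Let $q\in\{2,4\}$, $p\geq2$ and $x,y\in L^q(D)$. For $\e\in(0,1]$ and $0\leq s<t\leq T$,
\begin{gather}
\|u_\e(t)\|_{p,q}+\|v_\e(t)\|_{p,q}\leq c,\label{mom}\\
\|(u_\e(t)-e^{tA_1}x)-(u_\e(s)-e^{sA_1}x)\|_p\leq c\,(t-s)^\gamma,\label{hol}\\
\|u_\e(t)-u_\e(s)\|_p\leq c\,\Big(\frac{t-s}t\Big)^\gamma.\label{hol2}
\end{gather}
With $q=2$, the bounds on $u_\e$ also hold for $\bar u$.
\end{Proposition}

\begin{proof}
Let $\phi(t)=\sup_{s\leq t}\|u_\e(s)\|_{p,q}^2$. The process $v_\e(\e\,\cdot)$ solves \eqref{fast} with input $u_\e(\e\,\cdot)$, so $\|v_\e(t)\|^2_{p,q}\leq c\,(1+\phi(t))$ by \eqref{fast1}. Then \eqref{bdg} gives $\phi(t)\leq c+c\int_0^t(t-s)^{-\theta}\phi(s)\,ds$, and \eqref{mom} follows.

The operator norm of $(e^{hA_1}-I)e^{rA_1/2}$ is at most $c\,(1\wedge h/r)$. By \eqref{hs} and \eqref{mom}, the square of the left side of \eqref{hol} is therefore at most
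\[
c\int_0^{t-s}r^{-\theta}dr+c\int_0^\infty\Big(1\wedge\frac{t-s}r\Big)^2r^{-\theta}dr\leq c\,(t-s)^{1-\theta}.
\]
Finally, $|e^{tA_1}x-e^{sA_1}x|_H\leq c\,|x|_H(t-s)/t$, which gives \eqref{hol2}. The proofs for $\bar u$ are the same.
\end{proof}

\begin{Lemma}\label{interp}
Let $\kappa\in(0,1)$ and $p>1/(\gamma\kappa)$. If $Z$ is a continuous process in $H$ with $Z(0)=0$ and $\|Z(t)-Z(s)\|_p\leq c\,|t-s|^\gamma$, then
\[
\big\|\sup_{t\leq T}|Z(t)|_H\big\|_p\leq c\,\sup_{t\leq T}\|Z(t)\|_p^{1-\kappa}.
\]
\end{Lemma}

\begin{proof}
We have $\|Z(t)-Z(s)\|_p\leq c\,|t-s|^{\gamma\kappa}\sup_r\|Z(r)\|_p^{1-\kappa}$. Apply Kolmogorov's criterion.
\end{proof}

\section{The key lemma}

\subsection{A coupling of martingales}

Let $V$ be a finite dimensional Hilbert space, $S$ a symmetric operator on $V$, and $t_n=nh$ for $0\leq n\leq N$. Let $\Phi(s):\ell^2\to V$ and $\bar\Phi(s):U\to V$ be bounded and progressively measurable for $\F_s$. Assume that $\bar\Phi(s)$ is $\F_{t_n}$-measurable for $s\in[t_n,t_{n+1})$. Set
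\[
m_n=\int_{t_n}^{t_{n+1}}\Phi\,d\beta,\qquad a_n=\int_{t_n}^{t_{n+1}}\Phi\Phi^\star ds,\qquad\bar a_n=\int_{t_n}^{t_{n+1}}\bar\Phi\bar\Phi^\star ds,
\]
and define $F_0=0$, $F_{n+1}=SF_nS+\bar a_n-a_n$.

\begin{Lemma}\label{coupling}
Let $K_0=0$, and let $K_{n+1}$ be $\F_{t_n}$-measurable symmetric operators on $V$ with
\[
K_{n+1}\geq SK_nS,\qquad-K_{n+1}\leq F_{n+1}\leq K_{n+1},\qquad0\leq n<N.
\]
Then there is a probability space carrying a copy of $\beta$, a filtration $\bar\F_t$ with $\F_{t_n}\subset\bar\F_{t_n}$ for all $n$, and a cylindrical $\bar\F_t$-Wiener process $\bar w$ on $U$, with the following property. If $\bar m_n=\int_{t_n}^{t_{n+1}}\bar\Phi\,d\bar w$, then for all $p\geq2$ and $n\leq N$
\begin{equation}\label{coupest}
\Big\|\sum_{j<n}S^{n-1-j}(\bar m_j-m_j)\Big\|_p^2\leq c_p\,\|\Tr K_n\|_{p/2}.
\end{equation}
The constant $c_p$ depends only on $p$.
\end{Lemma}

We do not claim that $\beta$ is a Brownian motion for $\bar\F_t$. On the new space, $m_n$ and all other functionals of $\beta$ are given by the same Borel functions as before.

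\begin{proof}
Let $\beta^{n}$ be the path of increments of $\beta$ on $[t_n,t_{n+1}]$, and write $\beta^{<n}=(\beta^0,\ldots,\beta^{n-1})$. These variables take values in Polish spaces. Put
\[
\Psi_n=K_{n+1}-SK_nS\geq0,\qquad R_n=K_n+F_n\geq0,
\]
\[
C_n=SR_nS+\Psi_n+\bar a_n=R_{n+1}+a_n.
\]
The first expression for $C_n$ shows that it is a function of $\beta^{<n}$.

On the original space, let $z=R_{n+1}^{1/2}\zeta$, where $\zeta$ is a standard Gaussian vector independent of $\beta$. For $\phi\in V$,
\[
\E\big(e^{i\langle\phi,m_n+z\rangle}\,\big|\,\F_{t_n}\big)=e^{-\frac12\langle C_n\phi,\phi\rangle}\,\E\big(e^{i\langle\phi,m_n\rangle+\frac12\langle a_n\phi,\phi\rangle}\,\big|\,\F_{t_n}\big)=e^{-\frac12\langle C_n\phi,\phi\rangle},
\]
since the exponential martingale is bounded. Hence $m_n+z$ has law $N(0,C_n)$ given $\beta^{<n}$. Let $\Gamma_n$ be a regular conditional law of $(\beta^n,z)$ given $(\beta^{<n},m_n+z)$.

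We build the new space by induction, starting from $Z_0=0$. Suppose that $\beta^{<n}$, $\bar w$ on $[0,t_n]$ and $Z_n$ have been constructed. Suppose also that $\beta^{<n}$ has the right law and that $Z_n$ has law $N(0,R_n)$ given $\beta^{<n}$. Independently of each other and of everything so far, draw the increments of $\bar w$ on $[t_n,t_{n+1}]$ and a standard Gaussian vector $\zeta_n$. Then
\[
Y_n:=SZ_n+\Psi_n^{1/2}\zeta_n+\bar m_n
\]
has law $N(0,C_n)$ given $\beta^{<n}$. Now draw $(\beta^n,Z_{n+1})$ from $\Gamma_n(\beta^{<n},Y_n;\cdot)$. The vector $(\beta^{<n},Y_n,\beta^n,Z_{n+1})$ has the same law as $(\beta^{<n},m_n+z,\beta^n,z)$ on the original space. This proves the induction hypothesis at step $n+1$, and shows that $m_n+Z_{n+1}=Y_n$ almost surely.

For $t\in[t_n,t_{n+1})$, let $\bar\F_t$ be generated by all variables drawn in the steps before step $n$ and by $\bar w$ up to time $t$. It has the stated properties. Summing the identities $m_j+Z_{j+1}=Y_j$, we get
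\[
\sum_{j<n}S^{n-1-j}(\bar m_j-m_j)=Z_n-\sum_{j<n}S^{n-1-j}\Psi_j^{1/2}\zeta_j.
\]
The vector $Z_n$ is conditionally Gaussian with covariance $R_n\leq2K_n$. The last sum has conditionally Gaussian martingale increments, and their conditional covariances add up to $K_n$. The Burkholder--Davis--Gundy inequality gives \eqref{coupest}.
\end{proof}

\subsection{Truncation of the noise}

For small $\e$ we fix
\[
\delta:=\omega^{-1}\e\log(1/\e),\qquad\ell:=\log(1/\delta),\qquad V:=P_{1/\delta}H.
\]
We split the noise according to the spectrum of $Q_1$, and cut each piece at its own frequency. Let $J$ be the least integer with $2^J\geq1/\delta$. For $0\leq j<J$, let $\Pi_j$ be the spectral projection of $Q_1^2$ on the interval
\[
\big(\,2^{(j+1)(\theta-d/2)}\|Q_1\|^2,\ 2^{j(\theta-d/2)}\|Q_1\|^2\,\big],
\]
and let $\Pi_J=I-\sum_{j<J}\Pi_j$. If $d=1$, these intervals are empty and $\Pi_J=I$. Set
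\[
\Theta_j=Q_1\Pi_j,\qquad\Lambda_j=2^{j\theta}\delta^{\theta-1}\ \ (j<J),\qquad\Lambda_J=1/\delta.
\]
For $g\in H$ we define the operator
\[
\T(g):=\mathbf 1_{\{|g|_H\leq1/\delta\}}\sum_{j\leq J}P_{\Lambda_j}\,g\,\Theta_j:H\to V.
\]
For an operator $M$ on $V$, with entries $M_{kl}=\langle Me_l,e_k\rangle_H$, let
\[
[M]^2:=\sum_{k\geq l}\alpha_k^{d/2-1}M_{kl}^2.
\]

\begin{Lemma}\label{trunc}
There is a function $\chi_\delta\geq0$, with $\int_0^T\chi_\delta\,dt\leq c\,\ell\,\delta^{1-\theta}$, such that
\begin{gather}
\|e^{tA_1}(gQ_1-\T(g))\|_{\HS}^2\leq\chi_\delta(t)\,(1+|g|_H^4),\qquad\|\T(g)\|^2_{\HS}\leq c\,\delta^{-3},\label{tr1}\\
[\T(g)\T(g)^\star]\leq c\,\ell\,\delta^{1/2-\theta}|g|_4^2.\label{tr2}
\end{gather}
\end{Lemma}

\begin{proof}
For all $j\leq J$ we have $\|\Theta_j\|^2\leq c\,2^{j(\theta-d/2)}$. For $j<J$, which only matters when $d\geq2$, the lower bound on the spectrum gives
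\[
|\Theta_jf|_H^2\leq c\,2^{j(d/2-\theta)(\rho-2)/2}|Q_1^{\rho/2}f|_H^2\leq c\,2^{j\theta}|f|_1^2.
\]
By duality, $\Theta_j$ maps $H$ into $L^\infty(D)$ with squared norm at most $c\,2^{j\theta}$. Hence $\|g\Theta_j\|_{\HS}^2\leq c\,2^{j\theta}|g|_H^2$, and the kernel $q_j$ of $\Theta_j^2$ satisfies
\begin{equation}\label{qj}
\int_Dq_j(\xi,\xi')^2\,d\xi'\leq c\,2^{j(2\theta-d/2)}.
\end{equation}

The $\Pi_j$ are mutually orthogonal. Using \eqref{hs} for $j=J$ and for the case $|g|_H>1/\delta$, we obtain the first bound in \eqref{tr1} with
\[
\chi_\delta(t)=c\sum_{j<J}2^{j\theta}e^{-2\Lambda_jt}+c\,t^{-\theta}e^{-t/\delta}+c\,\delta^2t^{-\theta}.
\]
Each of these $J+2$ terms has integral at most $c\,\delta^{1-\theta}$. The second bound follows from $\|\T(g)\|_{\HS}^2\leq c\,\|e^{\delta A_1}gQ_1\|_{\HS}^2\leq c\,\delta^{-\theta}|g|_H^2$ and the cutoff on $|g|_H$.

For \eqref{tr2}, we may assume $|g|_H\leq1/\delta$. Then $\T(g)\T(g)^\star=\sum_jM_j$, with $M_j=P_{\Lambda_j}g\Theta_j^2gP_{\Lambda_j}$. For any symmetric kernel $q$,
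\begin{equation}\label{schur}
\iint g(\xi)^2q(\xi,\xi')^2g(\xi')^2\,d\xi\,d\xi'\leq|g|_4^4\,\sup_\xi\int q(\xi,\xi')^2\,d\xi'.
\end{equation}
If $j<J$ and $d\geq2$, then \eqref{qj} and \eqref{schur} give
\[
[M_j]^2\leq c\,\Lambda_j^{d/2-1}2^{j(2\theta-d/2)}|g|_4^4=c\,2^{j(\theta(d+2)-d)/2}\,\delta^{(\theta-1)(d/2-1)}|g|_4^4\leq c\,\delta^{1-2\theta}|g|_4^4.
\]
In the last step we used $\theta\geq d/(d+2)$ and $2^j\leq1/\delta$. For $j=J$ and $1\leq\Lambda\leq1/\delta$, \eqref{weyl} and \eqref{schur} give
\[
\|P_\Lambda M_JP_\Lambda\|_{\HS}^2=\|\Theta_Jg P_\Lambda g\Theta_J\|_{\HS}^2\leq c\,\delta^{d-2\theta}\Lambda^{d/2}|g|_4^4.
\]
We group the indices $k$ into the shells $\Lambda/2<\alpha_k\leq\Lambda$, with $\Lambda=2^{-i}/\delta\geq1$, and obtain
\[
[M_J]^2\leq c\,\delta^{d-2\theta}|g|_4^4\sum_\Lambda\Lambda^{d-1}\leq c\,\ell\,\delta^{1-2\theta}|g|_4^4.
\]
Since $J\leq c\,\ell$, the triangle inequality yields \eqref{tr2}.
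\end{proof}

\subsection{Freezing the slow motion}

In this subsection $x,y\in L^4(D)$. Let
\[
\tau(s):=\delta\,(\lfloor s/\delta\rfloor-1)^+,\qquad X(s):=u_\e(\tau(s)),\qquad r(s):=(s-\tau(s))/\e.
\]
Thus $s-2\delta\leq\tau(s)\leq(s-\delta)^+$. Let $\hat v(s)$ be the value at time $s$ of the solution of the second equation in \eqref{eq0}, started from $0$ at time $\tau(s)$, with $u_\e$ replaced by the constant $X(s)$. Given $\F_{\tau(s)}$, the law of $\hat v(s)$ is the $\Pro'$-law of $\check v(s):=\eta^{X(s)}_{r(s)}$. We set
\[
\hat g=G_1(X,\hat v),\qquad\check g=G_1(X,\check v),\qquad\sigma=\T(\hat g),\qquad\bar\sigma=\T(\check g)^\sharp.
\]
By \eqref{sharp}, the difference $f:=\bar\sigma\bar\sigma^\star-\sigma\sigma^\star$ satisfies
\begin{equation}\label{centred}
f(s)=\E\big(\sigma\sigma^\star(s)\,\big|\,\F_{\tau(s)}\big)-\sigma\sigma^\star(s).
\end{equation}
By \eqref{fast1} and \eqref{mom}, the norms $\|\hat v(s)\|_{p,4}$ and $\|\hat g(s)\|_{p,4}$ are bounded for each $p$. Moreover, $e^{-\omega r(s)}\leq\e$ for $s\geq\delta$. Together with \eqref{hol2}, this gives
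\begin{equation}\label{freeze}
e^{-\omega r(s)}+\sup_{\tau(s)\leq s'\leq s}\|u_\e(s')-X(s)\|_p^2\leq c\,(\delta/s)^{1-\theta},\qquad0<s\leq T.
\end{equation}
We will combine this with the fact that $\int_0^t(t-s)^{-\theta}s^{\theta-1}ds$ is finite and independent of $t$.

\begin{Lemma}\label{lag}
Let $\phi$ be a measurable adapted process with values in a Hilbert space, such that $\E(\phi(s)|\F_{\tau(s)})=0$. For every interval $I$ and $p\geq2$,
\[
\Big\|\int_I\phi(s)\,ds\Big\|_p^2\leq c_p\,\delta\int_I\|\phi(s)\|_p^2\,ds.
\]
\end{Lemma}

\begin{proof}
Write the integral as $\int_0^{2\delta}\sum_j(\mathbf 1_I\phi)(s+2j\delta)\,ds$. For fixed $s$ the summands are martingale differences, because $\tau(s')\geq s'-2\delta$. Apply the inequalities of Burkholder, Minkowski and Cauchy--Schwarz.
\end{proof}

Let $N=\lceil T\delta^{-d/2-5}\rceil$, $h=T/N$ and $t_n=nh$. The next lemma is the main step.

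\begin{Lemma}\label{key}
For small $\e$ there is a probability space as in Lemma \ref{coupling} on which, for all $p\geq2$ and $n\leq N$,
\[
\Big\|\int_0^{t_n}e^{(t_n-s)A_1}\sigma(s)\,dw_1(s)-\int_0^{t_n}e^{(t_n-s)A_1}\bar\sigma(s)\,d\bar w(s)\Big\|_p^2\leq c\,\ell^4\delta^{1-\theta}.
\]
\end{Lemma}

\begin{proof}
We apply Lemma \ref{coupling} with $S=e^{hA_1}$ and
\[
\Phi(s)=e^{(t_{n+1}-s)A_1}\sigma(s)O_1,\qquad\bar\Phi(s)=e^{(t_{n+1}-s)A_1}\bar\sigma(s),\qquad s\in[t_n,t_{n+1}).
\]
They are bounded by \eqref{tr1}, and $\bar\Phi(s)$ is $\F_{t_n}$-measurable because $h\leq\delta$. We have
\[
F_n=\int_0^{t_n}e^{(t_n-s)A_1}f(s)\,e^{(t_n-s)A_1}\,ds.
\]
It remains to find admissible operators $K_n$ with $\|\Tr K_n\|_{p/2}\leq c\,\ell^4\delta^{1-\theta}$.

\medskip

{\em Step 1. Construction of $K_n$.} On $V$, define $\Sigma:=\delta^{1-\theta}(-A_1)^{-d/2}$. Then $e^{tA_1}\Sigma e^{tA_1}\leq\Sigma$, and \eqref{weyl} gives $\Tr\Sigma\leq c\,\ell\,\delta^{1-\theta}$. Also $\Sigma\geq\delta^{1+d/2}$, while $a_n$ and $\bar a_n$ have norm at most $c\,h\,\delta^{-3}\leq c\,\delta^{2+d/2}$. Hence, for small $\e$,
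\begin{equation}\label{onestep}
\pm(\bar a_n-a_n)\leq\Sigma.
\end{equation}

We call an interval $I=[i2^jh,(i+1)2^jh)\subset[0,T]$, with integers $i,j\geq0$, dyadic, and we denote its right endpoint by $t_I$. There are at most $n_*:=1+\log_2N\leq c\,\ell$ possible lengths. Each $[0,t_n)$ is a disjoint union of at most $n_*$ dyadic intervals. Let
\[
\Delta_I=\int_Ie^{(t_I-s)A_1}f(s)\,e^{(t_I-s)A_1}\,ds,
\]
and write $\Delta_I=L_I+L_I^\star$, with $(L_I)_{kl}=0$ for $k<l$. Expanding the inequality $(L_I\mp\Sigma)\Sigma^{-1}(L_I\mp\Sigma)^\star\geq0$, we find
\begin{equation}\label{dom}
\pm\Delta_I\leq L_I\Sigma^{-1}L_I^\star+\Sigma.
\end{equation}
We set $K_0=0$ and, summing over all dyadic intervals that end by time $t_n$,
\[
K_{n+1}:=(n_*+1)\,\Sigma+\sum_{t_I\leq t_n}K_{n+1}^I,\qquad K^I_{n+1}:=e^{(t_{n+1}-t_I)A_1}L_I\Sigma^{-1}L_I^\star\,e^{(t_{n+1}-t_I)A_1}.
\]
This operator is $\F_{t_n}$-measurable, and $K_{n+1}\geq SK_nS$. In the identity $F_{n+1}=SF_nS+\bar a_n-a_n$, split $F_n$ along the dyadic decomposition of $[0,t_n)$. Then \eqref{onestep} and \eqref{dom} give $\pm F_{n+1}\leq K_{n+1}$.

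\medskip

{\em Step 2. The trace of $K_n$.} Write $t=t_{n+1}$. Since $L_I$ is lower triangular and $\alpha_l\leq\alpha_k$ for $l\leq k$,
\[
\Tr K^I_{n+1}\leq\delta^{\theta-1}\sum_{k\geq l}\alpha_k^{d/2}e^{-2\alpha_k(t-t_I)}(\Delta_I)_{kl}^2.
\]
The sum is the square of a Hilbert norm of the lower triangular part of $\Delta_I$. By \eqref{centred} we can apply Lemma \ref{lag}. As $\alpha_ke^{-2\alpha_ks}\leq c/(s+\delta)$ for $\alpha_k\leq1/\delta$, we get
\[
\|\Tr K^I_{n+1}\|_{p/2}\leq c\,\delta^\theta\int_I\Big\|\sum_{k\geq l}\alpha_k^{d/2}e^{-2\alpha_k(t-s)}f_{kl}(s)^2\Big\|_{p/2}ds\leq c\,\delta^\theta\int_I\frac{\|[f(s)]\|_p^2}{t-s+\delta}\,ds.
\]
By \eqref{centred}, Jensen's inequality and \eqref{tr2}, we have $\|[f(s)]\|_p^2\leq c\,\ell^2\delta^{1-2\theta}$. The dyadic intervals of one length are disjoint, so together they contribute at most $c\,\ell^3\delta^{1-\theta}$. Summing over the lengths and adding $(n_*+1)\Tr\Sigma$ completes the proof.
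\end{proof}

\section{The averaging limit}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1}--\ref{H3} and fix $T>0$. Let $\gamma$ be given by \eqref{gamma}, and let $\bar u$ be the solution of \eqref{averaged}.
\begin{enumerate}
\item Let $x,y\in L^4(D)$. For each $\e\in(0,1/2]$, the processes $u_\e$ and $\bar u$ can be constructed on one probability space so that, for all $p\geq1$ and $\kappa>0$,
\begin{gather}
\sup_{t\leq T}\|u_\e(t)-\bar u(t)\|_p\leq c_p\,\e^\gamma|\log\e|^{2+\gamma},\label{m1}\\
\big\|\sup_{t\leq T}|u_\e(t)-\bar u(t)|_H\big\|_p\leq c_{p,\kappa}\,\e^{\gamma-\kappa}.\label{m2}
\end{gather}
In particular, \eqref{rate} holds.
\item For all $x,y\in H$ and $p\geq1$, $\W_p(\law(u_\e),\law(\bar u))\to0$ on $C([0,T];H)$ as $\e\to0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition \ref{apriori} and Lemma \ref{interp}, we may assume that $\e$ is small. We may also take $p\geq4$. We work on the space given by Lemma \ref{key}, and let $\bar u$ solve \eqref{averaged} with the noise $\bar w$ constructed there. Integrals against $w_1$ are estimated in the filtration $\F_t$, and integrals against $\bar w$ in the filtration $\bar\F_t$. The latter is legitimate because $X$, $\check v$ and $\bar u$ are adapted to $\bar\F_t$.

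Fix $t=t_n$ and write $S_s=e^{(t-s)A_1}$. Then $u_\e(t)-\bar u(t)=I_1+\cdots+I_5$, where all integrals are over $[0,t]$ and
\begin{align*}
I_1&=\int S_s[B_1(u_\e,v_\e)-B_1(X,\hat v)]\,ds+\int S_s[G_1(u_\e,v_\e)-\hat g]\,dw^{Q_1},\\
I_2&=\int S_s[B_1(X,\hat v)-\E'B_1(X,\check v)]\,ds,\\
I_3&=\int S_s[\hat gQ_1-\sigma]\,dw_1-\int S_s[(\check gQ_1)^\sharp-\bar\sigma]\,d\bar w,\\
I_4&=\int S_s\,\sigma\,dw_1-\int S_s\,\bar\sigma\,d\bar w,\\
I_5&=\int S_s[\E'B_1(X,\check v)-\bar B(\bar u)]\,ds+\int S_s[(\check gQ_1)^\sharp-\bar G(\bar u)]\,d\bar w.
\end{align*}

\medskip

{\em Step 1.} Let $Y=|u_\e-X|_H^2+|v_\e-\hat v|_H^2$, whose moments are bounded. By \eqref{hs} and the Burkholder--Davis--Gundy inequality,
\[
\|I_1\|_p^2\leq c\,\Big\|\int_0^t(t-s)^{-\theta}Y(s)\,ds\Big\|_{p/2}.
\]
The times $s>t-\delta$ contribute at most $c\,\delta^{1-\theta}$. For the other times, put $\bar Y(s)=\E(Y(s)|\F_{\tau(s)})$. We apply \eqref{fast2} from time $\tau(s)$ on the fast time scale, and then \eqref{freeze}. This gives $\|\bar Y(s)\|_{p/2}\leq c\,(\delta/s)^{1-\theta}$, so that $\bar Y$ contributes at most $c\,\delta^{1-\theta}$. By Lemma \ref{lag} and $\theta\geq1/2$, the difference $Y-\bar Y$ contributes at most
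\[
c\,\Big(\delta\int_\delta^Ts^{-2\theta}ds\Big)^{1/2}\leq c\,\ell^{1/2}\delta^{1-\theta}.
\]
Hence $\|I_1\|_p^2\leq c\,\ell^{1/2}\delta^{1-\theta}$.

\medskip

{\em Step 2.} The integrand of $I_2$ has mean zero given $\F_{\tau(s)}$, so Lemma \ref{lag} gives $\|I_2\|_p^2\leq c\,\delta$. By \eqref{tr1}, \eqref{sharp} and the moment bounds on $\hat g$, we have $\|I_3\|_p^2\leq c\,\ell\,\delta^{1-\theta}$. Lemma \ref{key} gives $\|I_4\|_p^2\leq c\,\ell^4\delta^{1-\theta}$. Finally, by \eqref{hs}, \eqref{eta} and \eqref{freeze},
\begin{align*}
\|I_5\|_p^2&\leq c\int_0^t(t-s)^{-\theta}\big(\|X(s)-\bar u(s)\|_p^2+e^{-\omega r(s)}\big)\,ds\\
&\leq c\,\delta^{1-\theta}+c\int_0^t(t-s)^{-\theta}\|u_\e(s)-\bar u(s)\|_p^2\,ds.
\end{align*}

\medskip

{\em Step 3.} By \eqref{hol}, $u_\e-\bar u$ is $\gamma$-H\"older continuous with values in $L^p(\Omega;H)$. Passing from grid points to arbitrary times therefore adds at most $c\,h^{1-\theta}$ to the squared error. The nondecreasing function $\phi(t)=\sup_{s\leq t}\|u_\e(s)-\bar u(s)\|_p^2$ thus satisfies
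\[
\phi(t)\leq c\,\ell^4\delta^{1-\theta}+c\int_0^t(t-s)^{-\theta}\phi(s)\,ds.
\]
Gronwall's lemma gives $\phi(T)^{1/2}\leq c\,\ell^2\delta^\gamma$, which is \eqref{m1}. The coupling does not depend on $p$, so \eqref{m2} follows from Lemma \ref{interp} by taking $p$ large.

\medskip

{\em Step 4.} Let $x,y\in H$. Let $(u'_\e,v'_\e)$ be the solution of \eqref{eq0} with the same noises and with data $x',y'\in L^4(D)$ close to $x,y$. Put $\psi(t)=\sup_{s\leq t}\|u_\e(s)-u'_\e(s)\|_2^2$. By \eqref{fast2},
\[
\|v_\e(t)-v'_\e(t)\|_2^2\leq c\,|y-y'|_H^2+c\,\psi(t).
\]
Then \eqref{bdg} and Gronwall's lemma give $\psi(T)\leq c\,(|x-x'|_H^2+|y-y'|_H^2)$. By \eqref{mom} and H\"older's inequality, $\sup_t\|u_\e(t)-u'_\e(t)\|_p\to0$ as $(x',y')\to(x,y)$ in $H\times H$, for every $p$ and uniformly in $\e$. We apply Lemma \ref{interp} to $u_\e(t)-u'_\e(t)-e^{tA_1}(x-x')$ and find the same convergence in $L^p(\Omega;C([0,T];H))$. The solution of \eqref{averaged} depends continuously on $x$ in the same sense. Part 2 now follows from part 1 and the triangle inequality.
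\end{proof}

\subsection{Lower bounds}

In both examples $D=(0,2\pi)^d$, and $A_1=A_2=\Delta-1$ with periodic conditions. The noises are independent, $b_1=b_2=0$, $g_2$ is constant and $x=y=0$. Hypothesis \ref{H3} is then trivial. We bound from below
\[
d_\e:=\W_1\big(\law(u_\e(T)),\law(\bar u(T))\big),
\]
which is at most each of the distances estimated in Theorem \ref{main}.

\begin{Proposition}\label{lower1}
Let $0<\vartheta<1$, $\vartheta\leq d/2$ and $Q_1=(-A_1)^{(\vartheta-d/2)/2}$. Let $Q_2$ be the projection onto the constants and let $g_1=2+\sin\sigma_2$. Then, for a suitable constant $g_2$, there is $c>0$ such that $d_\e\geq c\,\e^{(1-\vartheta)/2}$ for small $\e$.
\end{Proposition}

For $d=1$ and $\vartheta=1/2$ this is space-time white noise, and the lower bound is $c\,\e^{1/4}$. For $d\geq2$, this $Q_1$ satisfies Hypothesis \ref{H1} with every $\theta_1\in(\vartheta,1)$. Hence $\gamma$ cannot be increased in Theorem \ref{main} when $\theta_1\geq\max\{1/2,d/(d+2)\}$.

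\begin{proof}
Choose $g_2$ so that $v_\e(t)=z(t/\e)$, where $z$ is a real Ornstein--Uhlenbeck process with $z(0)=0$ and invariant law $N(0,1)$. Put $\psi=2+\sin$, and let $\bar\psi^2$ be the mean of $\psi^2$ under $N(0,1)$. Then $\bar\psi>2$, while $\E\psi(z(t))=2$ for all $t$.

Let $\Lambda=M/\e$, and consider the $1$-Lipschitz function $\varphi(u)=|(I-P_\Lambda)u|_H$. Set
\[
\mathsf k(s)=\sum_{\alpha_k>\Lambda}\alpha_k^{\vartheta-d/2}e^{-2\alpha_ks},\qquad\mathsf V=\int_0^T\mathsf k(s)\,ds\asymp\Lambda^{\vartheta-1}.
\]
The probability measure $\mathsf V^{-1}\mathsf k(s)\,ds$ on $[0,T]$ has mean at most $1/\Lambda$, and
\[
\E\big(\varphi(u_\e(T))^2\,\big|\,z\big)=\int_0^T\mathsf k(s)\,\psi\big(z((T-s)/\e)\big)^2ds.
\]
We compare $z((T-s)/\e)$ with $z(T/\e)$, using $\E|z(t)-z(s)|^2\leq c\,|t-s|$. The inequalities of Jensen and Minkowski give
\[
\E\varphi(u_\e(T))\leq\mathsf V^{1/2}\big(2+c\,M^{-1/2}\big).
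\]
On the other hand, $\bar u(T)$ has independent Gaussian Fourier coefficients, and $\E\varphi(\bar u(T))^2=\bar\psi^2\mathsf V$. By the Gaussian Poincar\'e inequality, the variance of $\varphi(\bar u(T))$ is at most $c\,\Lambda^{\vartheta-d/2-1}=o(\mathsf V)$. Hence $\E\varphi(\bar u(T))\geq\mathsf V^{1/2}(\bar\psi-o(1))$. It suffices to fix $M$ large.
\end{proof}

\begin{Proposition}\label{lower2}
Let $d\geq7$ and let $Q_1$ be the projection onto the constants, so that $\theta_1=0$. Let $Q_2$ be the projection onto the span of $\cos\xi_i,\sin\xi_i$, $i\leq d$, and let $g_1=|\sigma_2|$. Then, for a suitable constant $g_2$, there is $c>0$ such that $d_\e\geq c\,\e^{5/(2d-12)}$ for small $\e$.
\end{Proposition}

\begin{proof}
We show that $u_\e(T)$ stays close to a finite set that is too small to approximate $\bar u(T)$. Choose $g_2$ so that
\[
v_\e(t,\xi)=d^{-1/2}\sum_{i\leq d}\big(z_i(t/\e)\cos\xi_i+z_i'(t/\e)\sin\xi_i\big),
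\]
with independent Ornstein--Uhlenbeck processes of invariant law $N(0,1)$. Let $M=\e^{-1/(d-6)}$.

\medskip

{\em Step 1.} Under the invariant measure, $v(\xi)$ and $v(\xi')$ are standard Gaussian variables with correlation $\varrho=d^{-1}\sum_i\cos(\xi_i-\xi_i')$. The covariance \eqref{cov} is therefore a convolution operator, with kernel proportional to
\[
\E|v(\xi)v(\xi')|=\frac2\pi\Big(\sqrt{1-\varrho^2}+\varrho\arcsin\varrho\Big)=\sum_{j\geq0}c_j\varrho^{2j},\qquad c_j\asymp(1+j)^{-5/2}.
\]
The $m$-th Fourier coefficient of $\varrho^{2j}$ is the probability that the simple random walk on $\mathbb Z^d$ is at $m$ at time $2j$. By the local limit theorem, it is at least $c\,j^{-d/2}$ when $j$ is large, $|m|^2\leq j$ and $\sum_im_i$ is even. Summing over $j\geq M^2$, we see that the covariance has eigenvalue at least $c\,M^{-d-3}$ on each such mode with $|m|\leq M$.

Hence $\bar u(T)$ has $n\asymp M^d$ independent Gaussian coordinates of variance at least $c\,M^{-d-5}$. A ball of radius $R$ in $\reals^n$ has volume at most $(cR/\sqrt n)^n$. So, for $R=c_0M^{-5/2}$ with $c_0$ small,
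\begin{equation}\label{ball}
\sup_{u\in H}\Pro\big(|\bar u(T)-u|_H\leq R\big)\leq e^{-n}.
\end{equation}

\medskip

{\em Step 2.} For a real Brownian motion $\beta_0$ we have
\[
u_\e(T)=|D|^{-1/2}\int_0^Te^{(T-s)A_1}|v_\e(s)|\,d\beta_0(s).
\]
The left-point Riemann sum with $N$ equal steps approximates this integral with mean square error at most $c/(N\e)$. Take $N=\lceil CM^5/\e\rceil\asymp M^{d-1}$, with $C$ so large that this error is at most $(R/8)^2$.

The sum is a function of $(2d+1)N$ centred Gaussian variables of bounded variance. With probability $1-o(1)$ all of them lie in $[-N,N]$. In that case, rounding them to multiples of $N^{-3}$ changes the sum by at most $c/N=o(R)$. There is thus a deterministic set $\mathcal N\subset H$, with $\log\#\mathcal N\leq c\,N\log N=o(n)$, such that the $1$-Lipschitz function $\varphi=R\wedge\operatorname{dist}(\cdot,\mathcal N)$ satisfies $\E\varphi(u_\e(T))\leq R/4$ for small $\e$.

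By \eqref{ball} and a union bound, $\E\varphi(\bar u(T))\geq3R/4$ for small $\e$. Therefore $d_\e\geq R/2$, as claimed.
\end{proof}

\begin{Remark}{\em
The noise in Proposition \ref{lower2} satisfies Hypothesis \ref{H1} with every $\theta_1\in[0,1)$. So, for $d\geq7$, estimate \eqref{rate} with $(1-\theta_1)/2$ in place of $\gamma$ is true if $1-\theta_1\leq2/(d+2)$, and false in general if $1-\theta_1>5/(d-6)$. We leave open the exact exponent for $\theta_1<\max\{1/2,d/(d+2)\}$, and the best power of the logarithm in \eqref{m1}.}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{bp} I.~Berkes, W.~Philipp, {\em Approximation theorems for independent and weakly dependent random vectors}, Ann. Probab. 7 (1979), 29--54.

\bibitem{bolt} E.~Bolthausen, {\em Exact convergence rates in some martingale central limit theorems}, Ann. Probab. 10 (1982), 672--688.

\bibitem{b12} C.-E.~Br\'ehier, {\em Strong and weak orders in averaging for SPDEs}, Stochastic Process. Appl. 122 (2012), 2553--2593.

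\bibitem{b20} C.-E.~Br\'ehier, {\em Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component}, Stochastic Process. Appl. 130 (2020), 3325--3368.

\bibitem{cerrai} S.~Cerrai, {\em A Khasminskii type averaging principle for stochastic reaction-diffusion equations}, Ann. Appl. Probab. 19 (2009), 899--948. Statements and numbering refer to the arXiv version of May 2008.

\bibitem{cerrai11} S.~Cerrai, {\em Averaging principle for systems of reaction-diffusion equations with polynomial nonlinearities perturbed by multiplicative noise}, SIAM J. Math. Anal. 43 (2011), 2482--2518.

\bibitem{cf} S.~Cerrai, M.~Freidlin, {\em Averaging principle for a class of stochastic reaction-diffusion equations}, Probab. Theory Related Fields 144 (2009), 137--177.

\bibitem{cz} S.~Cerrai, Y.~Zhu, {\em Averaging principle for slow-fast systems of stochastic PDEs with rough coefficients}, arXiv:2212.14552.

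\bibitem{dpz} G.~Da Prato, J.~Zabczyk, {\em Stochastic Equations in Infinite Dimensions}, second edition, Cambridge University Press, 2014.

\bibitem{davies} E.~B.~Davies, {\em Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{defeo} F.~de Feo, {\em The order of convergence in the averaging principle for slow-fast systems of stochastic evolution equations in Hilbert spaces}, arXiv:2203.17071.

\bibitem{fks} X.~Fang, Y.~Koike, Z.-Y.~Su, {\em Martingale central limit theorems in $p$-Wasserstein distance}, arXiv:2609.11557.

\bibitem{gsx} Y.~Ge, X.~Sun, Y.~Xie, {\em Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise}, arXiv:2101.09076.

\bibitem{henry} D.~Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{khas} R.~Z.~Khasminskii, {\em On the principle of averaging the It\^o's stochastic differential equations}, Kybernetika 4 (1968), 260--279.

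\bibitem{nvw} J.~van Neerven, M.~Veraar, L.~Weis, {\em Stochastic integration in UMD Banach spaces}, Ann. Probab. 35 (2007), 1438--1478.

\bibitem{rsx} M.~R\"ockner, X.~Sun, L.~Xie, {\em Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients}, arXiv:1907.09256.

\bibitem{tanaka} H.~Tanaka, {\em Probabilistic treatment of the Boltzmann equation of Maxwellian molecules}, Z. Wahrsch. Verw. Gebiete 46 (1978), 67--105.

\bibitem{xy} L.~Xie, L.~Yang, {\em Diffusion approximation for multi-scale stochastic reaction-diffusion equations}, arXiv:2101.03917.

\end{thebibliography}

\end{document}
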